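\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\X}{\mathscr{X}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\ue}{\mathrel{\relbar\joinrel\relbar}}
\newcommand{\pa}{\operatorname{pa}}
\newcommand{\fa}{\operatorname{fa}}
\newcommand{\nb}{\operatorname{ne}}

\begin{document}

\title[Global Markov properties of time series]
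{Global Markov properties of multivariate time series: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Eichler's theorem that the block-recursive and the
global Granger-causal Markov properties of a multivariate time series are
equivalent. It rests on two elementary lemmas. One finds three sets of
vertices by following connecting paths, and the other carries a conditional
independence forward by one time step. Marginal graphs, the intersection
property and stationarity are not needed. The only regularity assumption is
the conditional mixing condition (M). The original proof also uses this
condition, although the theorem is stated there under a separability
condition (S) alone. We show by an example that under (S) alone the statement
is false.
\end{abstract}

\maketitle

\section{Introduction}

A graphical model is usually specified by a short list of conditional
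independences and interpreted through a much longer one, which is read off
the graph by a separation criterion. The theorem that the first list implies
the second is therefore basic to each class of graphical models. For chain
graphs with the Andersson--Madigan--Perlman (AMP) Markov property it is due to
\citet{AMP01}, and \citet{LPM01} expressed the criterion in terms of paths,
under the name of $p$-separation.

For time series, it is convenient to let one vertex stand for a whole
component series and to let missing arrows express noncausality in the sense
of \citet{Granger69}. Linear dependences were treated in this way by
\citet{Eichler07} and, in continuous time, by \citet{FS25}. Processes described
by directed graphs with cycles were studied by \citet{NR23} and
\citet{Niemiro24}. The general theory, which allows non-linear as well as
contemporaneous dependence, is due to \citet{Eichler12}.\footnote{All
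references to this paper are to its arXiv version, math/0610654.} Its main
theorem states that the block-recursive Granger-causal Markov property, which
defines the models, is equivalent to the global one, which describes all
subprocesses.

Eichler's proof first passes to the marginal graph of an ancestral set, and
shows that both $p$-separation and the block-recursive property survive this
passage. It then enlarges the separated sets by an argument of
\citet{Koster99} and describes the result through pure-collider paths. An
induction over time follows, which uses the intersection property of
conditional independence.

In this paper, we work in the given graph throughout. We sort the vertices by
whether, and by what kind of edge, a connecting path can arrive at them. This
device comes from the Bayes-ball algorithm of \citet{Shachter98}. It produces
three sets to which a single factorization of conditional expectations
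applies. The same factorization serves as the induction step and settles the
contemporaneous part of the theorem. The elements retained from the original
proof are listed in Section~\ref{sect:discussion}.

The hypothesis of the theorem needs a correction. In \citet{Eichler12} the
theorem is stated under a measurable separability condition (S), but the proof
uses both (S) and a conditional mixing condition (M). Under (S) alone the
statement is false, so we do not prove that version. We prove the complete
conclusion under (M) alone, with (S) and stationarity removed.

Section~\ref{sect:models} fixes the definitions, and Section~\ref{sect:global}
states the results. Section~\ref{sect:counter} contains the counterexample, and
Section~\ref{sect:discussion} compares the argument with earlier work. The
proofs are in the appendix. They use only the basic rules of conditional
independence and martingale convergence.

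\section{Graphical time series models}
\label{sect:models}

Let $V$ be a finite set and let $X_V=(X_V(t))_{t\in\Z}$ be a process with
values in $\mathbb{R}^V$, not necessarily stationary. For $A\subseteq V$, let
$\X_A(t)$ be the $\sigma$-algebra generated by the variables $X_a(s)$ with
$a\in A$ and $s\le t$, and let $\X_A(\infty)=\bigvee_t\X_A(t)$.

\begin{definition}
Let $A$ and $B$ be disjoint subsets of $U\subseteq V$.
\begin{itemize}
\item[(i)] We write $X_A\nrightarrow X_B\ [\X_U]$ (\emph{Granger
noncausality}) if, for all $t$,
\[
\X_B(t+1)\indep\X_A(t)\mid\X_{U\setminus A}(t).
\]
\item[(ii)] We write $X_A\nsim X_B\ [\X_U]$ (\emph{contemporaneous
conditional independence}) if, for all $t$,
\[
\X_A(t+1)\indep\X_B(t+1)\mid\X_U(t)\vee\X_{U\setminus(A\cup B)}(t+1).
\]
\end{itemize}
\end{definition}

Let $G$ be a mixed graph on $V$. Two distinct vertices may be joined by any
combination of the edges $a\to b$, $a\leftarrow b$ and $a\ue b$, and cycles are
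allowed. The edge $a\to b$ has a \emph{tail} at $a$ and an \emph{arrowhead} at
$b$; an undirected edge has neither. For $A\subseteq V$, let $\pa(A)$ and
$\nb(A)$ be the sets of vertices $v\notin A$ with $v\to a$ and with $v\ue a$,
respectively, for some $a\in A$. We put $\fa(A)=A\cup\pa(A)$.

\begin{definition}[Block-recursive Granger-causal Markov property]
The process $X_V$ has property (BC) for $G$ if, for every $A\subseteq V$,
\[
X_{V\setminus\fa(A)}\nrightarrow X_A\ [\X_V]
\qquad\text{and}\qquad
X_{V\setminus(A\cup\nb(A))}\nsim X_A\ [\X_V].
\]
\end{definition}

The two regularity conditions of \citet{Eichler12} read as follows, where a bar
denotes completion by the null sets.
\begin{itemize}
\item[(M)] For all $C\subseteq V$ and $t\in\Z$,
\[
\bigcap_{r\le t}\overline{\X_C(t)\vee\X_V(r)}=\overline{\X_C(t)}.
\]
\item[(S)] For all $A,B,C\subseteq V$, $t\in\Z$ and $k\in\mathbb{N}$,
\[
\overline{\X_A(t)\vee\X_C(t-k)}\cap\overline{\X_B(t)\vee\X_C(t-k)}
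=\overline{\X_{A\cap B}(t)\vee\X_C(t-k)}.
\]
\end{itemize}
Condition (M) says that the infinitely remote past of the whole process adds
nothing to the past of a subprocess. Condition (S) serves to guarantee the
intersection property, and our proofs do not use it.

\section{Global Markov properties}
\label{sect:global}

\subsection{The global AMP Markov property}

A \emph{path} is a sequence of consecutive edges, each traversed in either
direction. Vertices and edges may be repeated, and a single vertex counts as a
path of length zero. An occurrence of $v$ as an intermediate point is a
\emph{$p$-collider} if it has one of the forms
\[
{}\to v\leftarrow{},\qquad {}\to v\ue{},\qquad {}\ue v\leftarrow{}.
\]
Otherwise it is a \emph{$p$-noncollider}; in that case one of its two edges has
a tail at $v$, or both are undirected.

\begin{definition}[$p$-separation]
A path is \emph{$p$-connecting} given $C\subseteq V$ if its $p$-colliders all
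lie in $C$ and its $p$-noncolliders all lie outside $C$. Two sets are
\emph{$p$-separated} given $C$ if no such path joins them.
\end{definition}

Since paths of length zero are allowed, $p$-separated sets are disjoint. The
central step is to translate $p$-separation into a statement about pasts.

\begin{lemma}
\label{lem:past}
Assume {\upshape(BC)} and {\upshape(M)}. If $A,B,C\subseteq V$ are disjoint and
$A$ and $B$ are $p$-separated given $C$, then
\[
\X_A(t)\indep\X_B(t)\mid\X_C(t)\qquad\text{for all }t\in\Z.
\]
\end{lemma}

The global AMP Markov property is the limiting case.

\begin{theorem}
\label{thm:amp}
Under the assumptions of Lemma~\ref{lem:past},
$\X_A(\infty)\indep\X_B(\infty)\mid\X_C(\infty)$.
\end{theorem}

The idea of the proof is to find a left side $L\supseteq A$, a right side
$R\supseteq B$ and a wall $W\subseteq C$ that meets every undirected path
between them. The wall is driven only by the past of $X_C$, and each side only
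by its own past and that of $X_C$. Given $X_C$, a time step then creates no
dependence between the sides.

\begin{example}
Let $G$ consist of $1\to2\ue3\ue4\leftarrow5$ and $1\to6\leftarrow5$. The
vertices $1$ and $5$ are $p$-separated given $C=\{2,3,4\}$. Here $L=\{1,2\}$,
$W=\{3\}$ and $R=\{4,5\}$, while $6$ belongs to none of these sets. If the wall
had a parent $7\notin C$, the separation would fail because of the path
$1\to2\ue3\leftarrow7\to3\ue4\leftarrow5$.
\end{example}

\subsection{The global Granger-causal Markov property}

A path from $A$ to $B$ is \emph{$B$-pointing} if it has an arrowhead at its
final vertex. A path is \emph{bi-pointing} if it has arrowheads at both ends.
It is \emph{extended bi-pointing} if it is a concatenation of one or more
pieces, each an undirected edge or a bi-pointing path. The last class is closed
under concatenation, and its members have no tail at either end.

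\begin{definition}[Global Granger-causal Markov property]
The process $X_V$ has property (GC) for $G$ if the following hold for all
disjoint $A,B,S\subseteq V$, with $U=A\cup B\cup S$.
\begin{itemize}
\item[(i)] If no $B$-pointing path from $A$ to $B$ is $p$-connecting given
$B\cup S$, then $X_A\nrightarrow X_B\ [\X_U]$.
\item[(ii)] If no extended bi-pointing path from $A$ to $B$ is $p$-connecting
given $U$, then $X_A\nsim X_B\ [\X_U]$.
\end{itemize}
\end{definition}

We can now state the main theorem of \citet[Section 4.2]{Eichler12}, with the
corrected hypothesis.

\begin{theorem}
\label{thm:main}
Let $G$ be a mixed graph and let $X_V$ satisfy {\upshape(M)}. Then
{\upshape(BC)} and {\upshape(GC)} for $G$ are equivalent. The implication from
{\upshape(GC)} to {\upshape(BC)} holds without {\upshape(M)}.
\end{theorem}

\section{A counterexample}
\label{sect:counter}

We construct a stationary ergodic process that satisfies (S) and (BC) but not
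(GC). Let $\xi(s)=(\xi_1(s),\xi_2(s),\xi_3(s))$, $s\in\Z$, be independent and
identically distributed triples of bits. The bit $\xi_2(s)$ is fair, and
$\xi_1(s)$ and $\xi_3(s)$ are copies of it, flipped independently with
probability $1/4$. Fix a continuous injection
$\varphi\colon\{0,1\}^{\Z}\to\mathbb{R}$ and put
\[
X_i(t)=\varphi\big((\xi_i(t+s))_{s\in\Z}\big)\quad(i=1,2),
\qquad X_3(t)=\xi_3(t).
\]
For $i=1,2$ and every $t$, the $\sigma$-algebra $\X_i(t)$ is then generated by
the whole sequence $\xi_i$. Let $G$ be the graph on $V=\{1,2,3\}$ whose only
edge is $2\to3$.

\emph{Condition {\upshape(S)} holds.} For $I\subseteq V\times\Z$, let $\sG_I$
be generated by the bits $\xi_v(s)$ with $(v,s)\in I$. The three
$\sigma$-algebras in (S) have the form $\overline{\sG_I}$, $\overline{\sG_J}$
and $\overline{\sG_{I\cap J}}$. Let $f$ be the indicator of an event in
$\overline{\sG_I}\cap\overline{\sG_J}$ and put
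$f_n=\E(f\mid\xi(s),|s|\le n)$. Every configuration of these $2n+1$ triples has
positive probability, so $f_n$ is a uniquely determined function on a finite
product set. Since the triples are independent, $f_n$ depends on no coordinate
outside $I$, and likewise on none outside $J$. Hence $f_n$ is
$\sG_{I\cap J}$-measurable. As $f_n\to f$ almost surely, (S) follows.

\emph{Property {\upshape(BC)} holds.} If $3\notin A$, then
$\X_A(t+1)=\X_A(t)$. If $3\in A$, then $\X_A(t+1)$ is generated by $\X_A(t)$
and $\xi_3(t+1)$. The conditional law of this bit given $\X_V(t)$ depends only
on $\xi_2(t+1)$, which is $\X_{\fa(A)}(t)$-measurable. This proves the first
relation in (BC). In the second, one of the two sets omits $3$, so its
$\sigma$-algebra at time $t+1$ is contained in $\X_V(t)$.

\emph{Property {\upshape(GC)} fails.} No path joins $1$ and $3$, so (GC) would
give $X_1\nrightarrow X_3\ [\X_{\{1,3\}}]$. However, the conditional
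probability of $X_3(t+1)=1$ given $\X_3(t)$ is $1/2$, whereas given
$\X_{\{1,3\}}(t)$ it is $5/8$ or $3/8$, according as $\xi_1(t+1)$ is $1$ or $0$.

Since $X_1(t)$ and $X_3(t)$ are dependent, the conclusions of
Lemma~\ref{lem:past} and Theorem~\ref{thm:amp} fail for this process as well.

\section{Discussion}
\label{sect:discussion}

\subsection*{\em Relation to earlier proofs}

Several elements of our argument come from \citet{Eichler12}. These are the plan
of proving Lemma~\ref{lem:past} first, by conditioning on a distant past that
is then removed, and the reduction of (GC) to separation statements about
parents. The splitting of $S$ into three parts by means of the detour
$w\leftarrow u\to w$ is also his, as are the easy deductions of
Theorem~\ref{thm:amp} and of (BC) from (GC).

The simplification lies in Lemmas~\ref{lem:step} and~\ref{lem:cut}. They
replace the construction of marginal graphs, the two inheritance lemmas, the
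enlargement lemma, the description by pure-collider paths and the calculation
with the intersection property. Ancestral sets can be avoided because $L$, $W$
and $R$ need not cover $V$. Besides the idea of \citet{Shachter98}, the proof of
Lemma~\ref{lem:cut} uses the deletion of arrows leaving the conditioning set,
which is familiar from Bayesian networks \citep{Darwiche09}. For finite chain
graphs, it is known that the intersection property is unnecessary
\citep{AMP96,AMP01}. We use no result about chain graphs.

\subsection*{\em The role of the remote past}

In \citet[Appendix C]{Eichler12}, the identity in (M) appears as the last
display in the proof of the counterpart of Lemma~\ref{lem:past}. It is
justified by reference to a proposition that assumes (M).
Section~\ref{sect:counter} shows that (S) cannot supply this step. The
difficulty of such identities is discussed by \citet{vH12}. Related problems
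arise for graphs with infinitely many vertices \citep{MR15,HRG24}.

Our proof uses (M) only to identify $\X_C(t)$, up to null sets, with
\[
\X_C^+(t)=\bigcap_{r\le t}\big(\X_C(t)\vee\X_V(r)\big).
\]
For an arbitrary process with (BC), the same proof shows that the two path
conditions in (GC) imply, respectively,
\begin{gather*}
\X_B(t+1)\indep\X_A(t)\mid\X^+_{B\cup S}(t),\\
\X_A(t+1)\indep\X_B(t+1)\mid\X^+_U(t)\vee\X_S(t+1).
\end{gather*}
In particular, this form of the theorem remains true under (S) alone.

\subsection*{\em Scope of the theorem}

\citet{Eichler12} gives two sufficient conditions for (S), and
Theorem~\ref{thm:main} covers both. The first consists of (M) and a positivity
condition. The second concerns Gaussian autoregressions whose spectral density
has eigenvalues bounded above and away from zero. In that case the variables
$X_v(s)$ form a Riesz basis of their closed linear span. As $r\to-\infty$, the
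closed span of the variables generating $\X_C(t)\vee\X_V(r)$ therefore decreases
to the closed span of those generating $\X_C(t)$. The conditional means and
covariances of any finite set of the variables converge accordingly. So do their
conditional laws, which are Gaussian, and (M) follows.

\appendix

\section{Conditional independence and one time step}

We use the following standard rules \citep[see][]{Dawid80}. The relation
$\sF_1\indep\sF_2\mid\sG$ is symmetric. It is preserved if $\sF_2$ is replaced
by a sub-$\sigma$-algebra of $\sF_2\vee\sG$ (\emph{decomposition}), or if a
sub-$\sigma$-algebra of $\sF_2$ is adjoined to $\sG$ (\emph{weak union}).
Together with $\sF_1\indep\sH\mid\sF_2\vee\sG$, it implies
$\sF_1\indep\sF_2\vee\sH\mid\sG$ (\emph{contraction}).

By decomposition and weak union, the first relation in (BC) gives
\begin{equation}
\label{eq:parents}
\X_A(t+1)\indep\X_V(t)\mid\sG
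\qquad\text{whenever }\X_{\fa(A)}(t)\subseteq\sG\subseteq\X_V(t).
\end{equation}

\begin{lemma}
\label{lem:step}
Assume {\upshape(BC)}. Let $L,W,R\subseteq V$ be disjoint sets such that every
undirected path from $L$ to $R$ meets $W$. Let $\sC$ be a $\sigma$-algebra with
$\X_{\fa(W)}(t)\subseteq\sC\subseteq\X_V(t)$. Then
\[
\X_{\fa(L)}(t)\indep\X_{\fa(R)}(t)\mid\sC
\quad\Longrightarrow\quad
\X_L(t+1)\indep\X_R(t+1)\mid\sC\vee\X_W(t+1).
\]
\end{lemma}

\begin{proof}
Write $\sF=\X_V(t)$, $\sL=\X_{\fa(L)}(t)$, $\sR=\X_{\fa(R)}(t)$ and
$\sW=\X_W(t+1)$. Let $f$ and $g$ be bounded and measurable for $\X_L(t+1)$ and
$\X_R(t+1)$, respectively. Put $f'=\E(f\mid\sF\vee\sW)$ and
$g'=\E(g\mid\sF\vee\sW)$.

Let $K\supseteq L$ be the set of vertices reached from $L$ by undirected paths
avoiding $W$. Then $K$ is disjoint from $W\cup R$, and $\nb(K)\subseteq W$. The
second relation in (BC) for $K$, followed by weak union, gives
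$\E(fg\mid\sF\vee\sW)=f'g'$.

By \eqref{eq:parents}, $\X_{L\cup W}(t+1)\indep\sF\mid\sL\vee\sC$. By weak
union, $f'$ can thus be taken to be $\sL\vee\sC\vee\sW$-measurable. Likewise,
$g'$ can be taken to be $\sR\vee\sC\vee\sW$-measurable.

Again by \eqref{eq:parents}, $\sW\indep\sF\mid\sC$. Adjoining $\sW$ to $\sC$
therefore leaves the conditional probabilities of events in $\sF$ unchanged, so
the hypothesis gives $\sL\indep\sR\mid\sC\vee\sW$. Hence $f'$ and $g'$ are
independent given $\sC\vee\sW$, and
\[
\E(fg\mid\sC\vee\sW)=\E(f'g'\mid\sC\vee\sW)
=\E(f\mid\sC\vee\sW)\,\E(g\mid\sC\vee\sW).\qedhere
\]
\end{proof}

\section{A graphical lemma}

\begin{lemma}
\label{lem:cut}
Let $A,B,C\subseteq V$ be disjoint, with $A$ and $B$ $p$-separated given $C$.
Then there are disjoint sets $L\supseteq A$, $W$ and $R\supseteq B$ such that
\begin{itemize}
\item[(a)] $W\subseteq C\subseteq L\cup W\cup R$;
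\item[(b)] $\fa(L)\subseteq L\cup C$, $\fa(W)\subseteq C$ and
$\fa(R)\subseteq R\cup C$;
\item[(c)] every undirected path from $L$ to $R$ meets $W$.
\end{itemize}
\end{lemma}

\begin{proof}
Delete all directed edges with tail in $C$. This preserves the hypothesis and
has no effect on (a)--(c). Call a path \emph{open} if it starts in $A$ and is
$p$-connecting given $C$. Put
\begin{align*}
L&=A\cup\{v\notin C:\text{some open path ends with a tail at }v\}\\
 &\phantom{{}=A}\cup\{v\in C:\text{some open path ends with an arrowhead at }v\},\\
R&=\{v\in V:\text{no open path ends at }v\},\\
W&=C\setminus(L\cup R).
\end{align*}
These sets are disjoint, $B\subseteq R$, and (a) holds. By the definition of a
$p$-collider,
\begin{itemize}
\item[($*$)] each $v\in L$ is the end of an open path that stays open when
continued by any edge $v\leftarrow u$ or $v\ue u$.
\end{itemize}
For $v\in A$, this is the path of length zero.

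To prove (b), consider an edge $u\to v$, so that $u\notin C$. If $v\in L$, then
$u\in L$ by ($*$). If $v\in R$, then $u\in R$, since an open path ending at $u$
stays open when continued by $u\to v$. Finally, $v\in W$ is impossible. Some
open path would end at $v$, necessarily with an undirected edge, and continuing
it by $v\leftarrow u\to v$ would put $v$ in $L$.

If (c) fails, take a shortest undirected path from $L$ to $R$ that avoids $W$.
Its intermediate points lie outside $L\cup W\cup R$, hence outside $C$.
Appending it to the path in ($*$) gives an open path that ends in $R$, a
contradiction.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:past}]
Take $L,W,R$ from Lemma~\ref{lem:cut}. Fix $r\in\Z$ and put
$\sC_t=\X_C(t)\vee\X_V(r)$. We show by induction on $t\ge r$ that
\begin{equation}
\label{eq:induction}
\X_L(t)\indep\X_R(t)\mid\sC_t.
\end{equation}
This is trivial for $t=r$. If it holds at $t$, then by (b) we may replace $L$
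and $R$ in it by $\fa(L)$ and $\fa(R)$. By (b) and (c), Lemma~\ref{lem:step}
applies and gives
\[
\X_L(t+1)\indep\X_R(t+1)\mid\sC_t\vee\X_W(t+1).
\]
By weak union, we may also condition on $\X_{L\cap C}(t+1)$ and
$\X_{R\cap C}(t+1)$. In view of (a), the result is \eqref{eq:induction} at $t+1$.

Now fix $t$ and let $r\to-\infty$. By reverse martingale convergence and (M),
conditional probabilities given $\X_C(t)\vee\X_V(r)$ converge almost surely to
those given $\X_C(t)$. Thus $\X_L(t)\indep\X_R(t)\mid\X_C(t)$, which suffices
because $A\subseteq L$ and $B\subseteq R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amp}]
By Lemma~\ref{lem:past}, $\X_A(s)\indep\X_B(s)\mid\X_C(t)$ for all $s\le t$.
Let $t\to\infty$, using martingale convergence, and then $s\to\infty$, using
the monotone class theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (BC). Let $A,B,S$ be disjoint and put $U=A\cup B\cup S$.

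\emph{Part {\upshape(i)} of {\upshape(GC)}.} Suppose that the path condition in
(i) holds. Put $C=B\cup S$ and $P=\fa(B)\setminus C$. A path from $A$ to
$u\in P$ that is $p$-connecting given $C$ would remain so when continued by an
edge $u\to b$ with $b\in B$. Hence $A$ and $P$ are $p$-separated given $C$.
Lemma~\ref{lem:past} and \eqref{eq:parents} give
\[
\X_A(t)\indep\X_P(t)\mid\X_C(t)
\qquad\text{and}\qquad
\X_A(t)\indep\X_B(t+1)\mid\X_P(t)\vee\X_C(t).
\]
By contraction, $X_A\nrightarrow X_B\ [\X_U]$.

\emph{Part {\upshape(ii)} of {\upshape(GC)}.} Call a path a \emph{link} if it
is extended bi-pointing and $p$-connecting given $U$, and suppose that no link
joins $A$ to $B$. Partition $U$ into
\begin{align*}
L&=A\cup\{v\in U:\text{some link from $A$ ends with an arrowhead at }v\},\\
R&=\{v\in U\setminus A:\text{no link from $A$ ends at }v\},\\
W&=U\setminus(L\cup R).
\end{align*}
Then $B\subseteq R$. A link ending with an arrowhead at $v\in U$, followed by
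any link starting at $v$, is again a link, since $v$ becomes a $p$-collider.
Hence no link joins $L$ to $R$. We check the three hypotheses of
Lemma~\ref{lem:step} with $\sC=\X_U(t)$.
\begin{itemize}
\item[(1)] Every undirected path from $L$ to $R$ meets $W$. Otherwise a
shortest one avoiding $W$ would have no intermediate point in $U$ and would be
a link.
\item[(2)] We have $\fa(W)\subseteq U$. Indeed, each $w\in W$ is reached by a
link from $A$ whose last edge is undirected. If $w$ had a parent $u\notin U$,
continuing by $w\leftarrow u\to w$ would put $w$ in $L$.
\item[(3)] The sets $\fa(L)\setminus U$ and $\fa(R)\setminus U$ are
$p$-separated given $U$. A $p$-connecting path between them, extended by an
arrow into $L$ at one end and an arrow into $R$ at the other, would be a link.
Lemma~\ref{lem:past} and decomposition now give
$\X_{\fa(L)}(t)\indep\X_{\fa(R)}(t)\mid\X_U(t)$.
\end{itemize}
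Therefore $\X_L(t+1)\indep\X_R(t+1)\mid\X_U(t)\vee\X_W(t+1)$. Since
$S=(L\setminus A)\cup W\cup(R\setminus B)$, weak union and decomposition yield
$X_A\nsim X_B\ [\X_U]$.

\emph{The converse.} Assume (GC) and let $B\subseteq V$. On a $B$-pointing path
from $V\setminus\fa(B)$ to $B$, the last vertex but one is a $p$-noncollider in
$\fa(B)$. So (i), with $S=\pa(B)$, gives the first relation in (BC). Next, a
path that is $p$-connecting given $V$ has no $p$-noncolliders. It thus contains
no bi-pointing piece and no two consecutive undirected edges. If it is extended
bi-pointing, it is therefore a single undirected edge. No such edge joins
$V\setminus(B\cup\nb(B))$ to $B$, so (ii), with $S=\nb(B)$, gives the second
relation in (BC).
\end{proof}

\end{document}
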